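\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Admissible Groups for Semi-Global Fields of Mixed Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Schacher's admissibility problem for the function field of a curve over a complete discretely valued field of characteristic $0$ whose residue field is algebraically closed of characteristic $p$. The order of the group may be divisible by $p$. We classify the admissible groups when the curve has a semistable reduction with a component of positive $p$-rank. In that case the Sylow $p$-subgroup is arbitrary. When all components have $p$-rank zero we show that it is severely restricted, in contrast with the equicharacteristic case. For the rational function field and $p\leq 3$ we also obtain a complete classification.
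\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A finite group $G$ is \emph{admissible} over a field $F$ if some central division algebra over $F$ has a maximal subfield which is Galois over $F$ with group $G$. Schacher \cite{Schacher} asked which groups are admissible over a given field, and proved that over $\Q$ their Sylow subgroups are metacyclic.

Let $K$ be a complete discretely valued field with algebraically closed residue field $k$, and let $F$ be the function field of a curve over $K$. Harbater, Hartmann and Krashen \cite{HHK} proved that a group $G$ of order invertible in $k$ is admissible over $F$ if and only if
\begin{equation}\label{tame}
\begin{gathered}
\text{for every prime $\ell\neq \operatorname{char}k$, the Sylow $\ell$-subgroups of $G$}\\
\text{are abelian of rank at most $2$.}
\end{gathered}
\end{equation}
Reddy and Suresh \cite{RS} studied groups of order prime to the residue characteristic for other residue fields. Davidov \cite{Davidov} removed the restriction on the order when $\operatorname{char}K=\operatorname{char}k$. In that case \eqref{tame} characterizes admissibility for all finite groups and all curves.

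Here we take up the remaining case, in which $K$ has characteristic $0$ and $p=\operatorname{char}k$ divides $|G|$. The answer now depends on the curve. Among curves with semistable reduction, we determine exactly those for which \eqref{tame} is still the criterion (cf.\ Theorems \ref{positive} and \ref{zero}).

At the primes $\ell\neq p$ our arguments follow \cite{HHK}. The new points concern $p$. An \'etale cyclic cover of degree $p^m$ of the special fiber gives a Brauer class of order $p^m$ which is split by \emph{every} constant extension of degree $p^m$. When there are no such covers, we bound the order of a class in terms of the Galois group of a splitting field. For this we combine a trace estimate in the style of Tate \cite{Tate} with Kato's Swan conductor \cite{Kato}.

\subsection{Description of the results}\label{results}
From now on $K$ has characteristic $0$ and $k$ is algebraically closed of characteristic $p>0$. The basic example is the completion $\breve{\Q}_p$ of the maximal unramified extension of $\Q_p$. Let $C$ be a smooth projective geometrically connected curve over $K$, and put $F=K(C)$.

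The $p$-rank of a smooth projective curve $Z$ over $k$ is the dimension of $H^1(Z,\Z/p)$. Over some finite extension of $K$ the curve $C$ has a regular semistable model. We write $\gamma(C)$ for the sum of the $p$-ranks of the normalized components of its special fiber. This is the $p$-rank of the abelian part of the semistable reduction of the Jacobian, so it does not depend on the model.

For a $p$-group $P$, let $\lambda(P)$ be the least length of a normal series of $P$ with elementary abelian quotients. Our main result reads as follows (cf.\ Theorems \ref{positive} and \ref{zero}, where the hypotheses are weaker).

\begin{theorem*}
Suppose that $C$ has semistable reduction over $K$.
\begin{enumerate}
\item If $\gamma(C)>0$, a finite group is admissible over $F$ if and only if it satisfies \eqref{tame}.
\item If $\gamma(C)=0$, there is a constant $c$ such that every Sylow $p$-subgroup $P$ of an admissible group, of order $p^m>1$, satisfies
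\begin{equation}\label{bound}
m\leq \lambda(P)\,(4\log_p m+6)+c .
\end{equation}
In particular, only finitely many $P$ occur for each value of $\lambda(P)$.
\end{enumerate}
Thus \eqref{tame} characterizes admissibility over $F$ if and only if $\gamma(C)>0$.
\end{theorem*}

For example, let $C$ be an elliptic curve with good reduction. Then all finite $p$-groups are admissible over $K(C)$ if and only if the reduction is ordinary.

For the rational function field we can be more precise (cf.\ Theorem \ref{rational}). Take $K=\breve{\Q}_p$ for simplicity. A group which satisfies \eqref{tame} and has metacyclic Sylow $p$-subgroups is admissible over $K(t)$. For $p=2,3$ there are no other admissible groups. So $(\Z/2)^3$ is not admissible over $\breve{\Q}_2(t)$, although it is admissible over $\overline{\mathbb{F}}_2((s))(t)$.

The classification is not complete in every case. We do not list the admissible groups when $C$ has positive genus and $\gamma(C)=0$. For $K(t)$ and $p\geq5$, we prove that the metacyclic condition is necessary only for division algebras whose exponent equals their degree. For a curve with $\gamma(C)>0$ that is not semistable over $K$, Theorem \ref{positive} needs a component of positive $p$-rank whose multiplicity is prime to $p$.

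Section \ref{constraints} derives the necessary conditions that come from decomposition groups. Section \ref{gluing} reduces the construction of division algebras to the case of $p$-groups. The two parts of the main theorem are proved in Sections \ref{sec-positive} and \ref{sec-zero}, and Section \ref{sec-rational} treats $K(t)$.

\subsection{Notation}\label{notation}
We write $G_E$ for the absolute Galois group of a field $E$, and $\zeta_n$ for a primitive $n$th root of unity. The class of the cyclic algebra attached to a character $\chi$ and an element $f$ is $(\chi,f)$. The symbol of degree $n$ is $(f,g)_n$.

A $G$-Galois algebra over $E$ corresponds to a homomorphism $G_E\to G$ up to conjugacy. It \emph{splits} a Brauer class if its field factors do. Suppose that $L$ is a $G$-Galois algebra over $F$ and that, for every prime $\ell$, it splits a class of index divisible by the $\ell$-part of $|G|$. The sum of the $\ell$-primary parts of these classes has index divisible by $|G|$. Hence $L$ is a field, and it is a maximal subfield of the corresponding division algebra. All our proofs of admissibility use this remark.

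Every finite extension $E$ of $K$ is a $C_1$ field \cite{Lang}. Consequently $\Br(E)=0$, $H^1(E,T)=0$ for every torus $T$, and the maximal pro-$p$ quotient of $G_E$ is free (cf.\ \cite{SerreCG} Chapters II and III). Moreover $E/K$ is totally ramified, and $K$ contains all roots of unity of order prime to $p$.

Let $H$ be a complete discretely valued field with residue field $\kappa$. A class in $\Br(H)$ is \emph{tame} if an unramified extension splits it. Classes of order invertible in $\kappa$ are tame. The tame classes fit into Witt's exact sequence
\begin{equation}\label{witt}
0\to \Br(\kappa)\to \Br(H)_{\mathrm{tame}}\xrightarrow{\ \partial\ } H^1(\kappa,\Q/\Z)\to 0
\end{equation}
(cf.\ \cite{SerreLF} XII \S3). For unramified $\chi$ we have $\partial(\chi,f)=\operatorname{ord}(f)\,\chi$. Under an extension of $H$, the residue $\partial$ is restricted and multiplied by the ramification index.

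Finally, $\Omega(F)$ denotes the following set of discrete valuations of $F$: those given by the closed points of $C$, and those which extend the valuation of $K$ and have residue field transcendental over $k$. We regard them as points of the Berkovich curve $C^{\mathrm{an}}$, and write $F_w$ for the completion at $w$. The residue field of $w$ is a finite extension of $K$ or the function field of a curve over $k$. In both cases it is a $C_1$ field. If $L/F$ is finite, the elements of $\Omega(L)$ restrict to elements of $\Omega(F)$.

\section{Constraints from decomposition groups}\label{constraints}

This section shows that \eqref{tame} is necessary for groups of any order. The argument is that of \cite{Schacher} and \cite{HHK}, arranged so that it also applies to the prime $p$ in Section \ref{sec-rational}. We first recall a Hasse principle which holds at all primes.

\begin{lemma}\label{hasse}
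Let $\Ca$ be a regular projective model of $C$ over $\OO_K$. If $\alpha\in\Br(F)$ vanishes in $\Br(F_w)$ for every point $w$ of codimension one of $\Ca$, then $\alpha=0$.

In particular, a Galois algebra $L$ over $F$ splits a class $\alpha$ as soon as $L\otimes_FF_w$ splits $\alpha$ for all $w\in\Omega(F)$.
\end{lemma}

\begin{proof}
Maximal orders over a discrete valuation ring stay maximal after completion. So $\alpha$ is represented by an Azumaya algebra at each such $w$. By purity for regular schemes of dimension two, $\alpha\in\Br(\Ca)$. By \cite{Groth} Th\'eor\`eme 3.1, this group is isomorphic to the Brauer group of the special fiber, which is zero because $k$ is algebraically closed.

For the second assertion, apply the first to a field factor of $L$, which is the function field of a curve over a finite extension of $K$.
\end{proof}

\begin{lemma}\label{metacyclic}
Let $H$ be a complete discretely valued field whose residue field $\kappa$ is $C_1$, and let $\ell\neq\operatorname{char}\kappa$ be a prime. Let $L/H$ be a finite Galois extension and $S$ a Sylow $\ell$-subgroup of its group. Suppose that $L$ splits a class of order $|S|$.

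Then $S$ has a cyclic normal subgroup $N$, of order $a$ say, such that $S/N$ is cyclic and acts on $N$ through a subgroup of $\Gal(\kappa(\zeta_a)/\kappa)\subset(\Z/a)^*$.
\end{lemma}

\begin{proof}
We may replace $H$ by $L^S$, since this does not change the order of the class. By \eqref{witt}, its residue $\psi$ has order $|S|$.

The extension $L/H$ is tamely ramified. Its inertia group $N$ is therefore isomorphic to $\mu_a$, compatibly with the action of $S/N$. The group $S/N$ is the Galois group of the residue extension $M/\kappa$. Since $L$ splits the class, $a\psi$ vanishes over $M$. But $a\psi$ has order $|S|/a=[M:\kappa]$. Hence $M$ is the cyclic extension defined by $a\psi$.
\end{proof}

\begin{prop}\label{necessary}
Every group which is admissible over $F$ satisfies \eqref{tame}.
\end{prop}

\begin{proof}
Let $L$ be a maximal subfield, with Galois group $G$, of a division algebra. Let $S$ be a Sylow $\ell$-subgroup of $G$, where $\ell\neq p$. The $\ell$-primary part $\alpha$ of the algebra has index $|S|$. Over $F$, index and exponent agree for classes of order prime to $p$ (cf.\ \cite{HHK09} \S5, \cite{Lieblich}). So $\alpha$ has order $|S|$, and by Lemma \ref{hasse} it still has order $|S|$ over some $F_w$.

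A decomposition group at $w$ then contains a conjugate of $S$, and Lemma \ref{metacyclic} applies. The residue field contains all $\ell$-power roots of unity, so $N$ is central in $S$. As $N$ and $S/N$ are cyclic, $S$ is abelian of rank at most $2$.
\end{proof}

\section{Gluing and the reduction to $p$-groups}\label{gluing}

We now show how to modify a given Galois algebra inside small discs so that it splits further Brauer classes.

\subsection{Gluing along discs}
The technique is the analytic patching of covers due to Harbater \cite{Harbater} (cf.\ also \cite{Liu}), which was applied to division algebras in \cite{HHK}. We allow an arbitrary Galois algebra outside the discs.

\begin{prop}\label{glue}
Let $L_0$ be a $G$-Galois algebra over $F$. Let $x_1,\dots,x_h$ be distinct closed points of $C$ at which $L_0$ is unramified, with residue fields $E_1,\dots,E_h$. For each $i$ suppose given
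\begin{itemize}
\item a $G$-Galois algebra $\La_i$ over $E_i(z)$, unramified at $z=\infty$, whose fiber there is isomorphic to the fiber of $L_0$ at $x_i$;
\item a class $\beta_i\in\Br(E_i(z))$, unramified at $z=\infty$ and split by $\La_i$.
\end{itemize}
Then there are a $G$-Galois algebra $L$ over $F$ and classes $\alpha_i\in\Br(F)$ such that:
\begin{enumerate}
\item $L$ splits $\alpha_i$, and the residue of $\alpha_i$ at $x_i$ is the residue of $\beta_i$ at $z=0$;
\item if all the $x_i$ split completely in $L_0$, then $L$ splits every class that $L_0$ splits.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal B_0$ be the normalization of $\OO_C$ in $L_0$. The analytic local ring at $x_i$ is henselian, so near $x_i$ the algebra $\mathcal B_0$ is constant, that is, pulled back from its fiber. Choose pairwise disjoint open neighborhoods $D_i$ of the $x_i$ on which this holds, and identify $D_i$ with the open disc $|z|<1$ over $E_i$, with $x_i$ at the origin.

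Let $\mathcal B_i$ be the normalization of the structure sheaf of $\mathbb P^1_{E_i}$ in $\La_i$. Let $\mathcal A_i$ be a maximal order on $\mathbb P^1_{E_i}$ in a central simple algebra of class $\beta_i$. Near $\infty$ the algebra $\mathcal B_i$ is constant. Also $\mathcal A_i$ is a matrix algebra near $\infty$, because it is Azumaya there and $\Br(E_i)=0$. After rescaling the coordinate on $\mathbb P^1_{E_i}$, we may assume that both statements hold on $|z|>\rho$ for some $\rho<1$.

Cover $C^{\mathrm{an}}$ by the $D_i$ and the complement $W$ of the closed subdiscs $|z|\leq\rho$. On the annulus $D_i\cap W$, the algebras $\mathcal B_0$ and $\mathcal B_i$ are $G$-equivariantly isomorphic. Glue $\mathcal B_0$ on $W$ to the $\mathcal B_i$ on the $D_i$. For each $i$, also glue $\mathcal A_i$ on $D_i$ to a matrix algebra on the complement of the $i$th closed subdisc.

By non-archimedean GAGA, these coherent algebras are algebraic. Being a $G$-torsor and being Azumaya are Zariski open conditions, and they hold on the annuli. So the generic fibers are a $G$-Galois algebra $L$ and central simple algebras, whose classes we call $\alpha_i$.

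Let $w\in\Omega(F)$. If $w\in D_i$, then $F_w$ contains $E_i(z)$, and over $F_w$ the pair $(L,\alpha_i)$ is obtained from $(\La_i,\beta_i)$ by extension of scalars. If $w\notin D_i$, then $\alpha_i$ vanishes over $F_w$. This gives the residue at $x_i$, and Lemma \ref{hasse} shows that $L$ splits $\alpha_i$.

For (2), let $\alpha$ be split by $L_0$. If $w$ lies in some $D_i$, then $L_0\otimes F_w$ is a product of copies of $F_w$, so $\alpha$ vanishes over $F_w$. Otherwise $L\otimes F_w\simeq L_0\otimes F_w$. Lemma \ref{hasse} applies again.
\end{proof}

\subsection{The primes different from $p$}
Two lemmas supply the input for Proposition \ref{glue}. The proof of the first is taken from \cite{Kollar} \S1. The second is a form of the construction in \cite{HHK} \S4.

\begin{lemma}\label{split}
For any Galois algebra $L_0$ over $F$, infinitely many closed points of $C$ split completely in $L_0$.
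\end{lemma}

\begin{proof}
We may assume that $L_0$ is a field, with corresponding cover $C'\to C$. Write $L_0=F(s)$ with $s$ transcendental over $K$. Outside a finite set, the map $C'\to C\times\mathbb P^1$ defined by $s$ is an immersion. Hence almost all of the infinitely many closed points $y\in C'$ with $s(y)\in K$ have the same residue field as their image in $C$. When such a $y$ is unramified, its decomposition group is trivial.
\end{proof}

\begin{lemma}\label{block}
Let $E/K$ be finite, and let $S\simeq\Z/a\times\Z/b$ be a subgroup of $G$ of order prime to $p$. There are a $G$-Galois algebra $\La$ over $E(z)$ in which $\infty$ splits completely, and a class $\beta$ which is split by $\La$, is unramified at $\infty$, and has residue of order $|S|$ at $0$.
\end{lemma}

\begin{proof}
Let $\pi_E$ be a uniformizer of $E$, and put
\[
f=\frac{z}{z-1},\qquad g=\frac{z-\pi_E}{z-1},\qquad \beta=(f,g)_{ab}.
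\]
Let $\La$ be induced from the $S$-Galois algebra $E(z)[X,Y]/(X^a-f,\,Y^b-g)$. Over this algebra $\beta=ab\,(X,Y)_{ab}=0$. The assertions at $\infty$ follow from $f(\infty)=g(\infty)=1$. Up to sign, the residue at $0$ is the Kummer character of $g(0)=\pi_E$, which has order $ab$.
\end{proof}

\begin{thm}\label{reduction}
If $G$ satisfies \eqref{tame} and a Sylow $p$-subgroup $P$ of $G$ is admissible over $F$, then $G$ is admissible over $F$.
\end{thm}

\begin{proof}
Take a Galois extension of $F$ with group $P$ which splits a class $\alpha_p$ of index $|P|$, and let $L_0$ be the induced $G$-Galois algebra. For the primes $\ell\neq p$ dividing $|G|$, choose distinct points $x_\ell$ that split completely in $L_0$ (cf.\ Lemma \ref{split}). Apply Lemma \ref{block} to the residue field of $x_\ell$ and a Sylow $\ell$-subgroup.

Proposition \ref{glue} now gives a $G$-Galois algebra which splits $\alpha_p$ and, for each $\ell\neq p$, a class of order divisible by the $\ell$-part of $|G|$. By the remark in Section \ref{notation}, $G$ is admissible.
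\end{proof}

\section{Curves of positive $p$-rank}\label{sec-positive}

We can now prove the first part of the main theorem. In a semistable model all components have multiplicity one, so that part is a special case of the following statement.

\begin{thm}\label{positive}
Suppose that $C$ has a regular projective model $\Ca$ whose special fiber has a component of multiplicity prime to $p$, and that the normalization $Z$ of this component has positive $p$-rank. Then a finite group is admissible over $F$ if and only if it satisfies \eqref{tame}.
\end{thm}

\begin{proof}
By Proposition \ref{necessary} and Theorem \ref{reduction}, it suffices to show that every $p$-group $P$ is admissible. Put $n=|P|$.

The group $H^1(Z,\Z/n)$ is a free $\Z/n$-module whose rank is the $p$-rank of $Z$. So it contains an element $\chi_Z$ of order $n$. Let $Y$ be the reduced special fiber and $\nu:\widetilde Y\to Y$ its normalization. The cokernel of $\Z/n\hookrightarrow\nu_*\Z/n$ has finite support, so $H^1(Y,\Z/n)\to H^1(\widetilde Y,\Z/n)$ is surjective. By proper base change, $\chi_Z$ is therefore the restriction of some $\chi\in H^1(\Ca,\Z/n)$.

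Let $\pi$ be a uniformizer of $K$, and set
\[
\alpha=(\chi,\pi)\in\Br(F).
\]
If $\mu$ is the multiplicity of our component, the residue of $\alpha$ along it is $\mu\chi_Z$. Hence $\alpha$ has order $n$.

We claim that $FK'$ splits $\alpha$ for every extension $K'/K$ of degree $n$. Since $K'/K$ is totally ramified, $\pi=u\pi'^{\,n}$ with $\pi'$ a uniformizer and $u$ a unit of $K'$. Thus $\alpha$ becomes $(\chi,u)$ over $FK'$. Every $w\in\Omega(FK')$ has a center on $\Ca$, so $\chi$ is unramified at $w$. Also $u$ is a unit at $w$. By \eqref{witt} the class $(\chi,u)$ vanishes over the completion at $w$, and the claim follows from Lemma \ref{hasse}.

By Lemma \ref{constants} below, we can take $K'/K$ Galois with group $P$. Then $FK'/F$ is Galois with group $P$ and splits a class of order $|P|$.
\end{proof}

\begin{lemma}\label{constants}
The maximal pro-$p$ quotient of $G_K$ is free of infinite rank. In particular every finite $p$-group is a Galois group over $K$.
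\end{lemma}

\begin{proof}
Freeness was recalled in Section \ref{notation}. The field $K$ is finite over $K_0=W(k)[1/p]$, and $K_0$ contains the unramified extension of $\Q_p$ of each degree $f$. By Lubin--Tate theory, this unramified extension has a totally ramified Galois extension with group $(\Z/p)^f$. Its degree does not drop over $K_0$, because $p$ is a uniformizer of $K_0$. So $H^1(K_0,\Z/p)$ is infinite, and hence so is $H^1(K,\Z/p)$.
\end{proof}

\section{Curves of $p$-rank zero}\label{sec-zero}

Our goal here is the inequality \eqref{bound}. We first show that, if a class is split by a given Galois extension, a controlled multiple of it is tame along the special fiber. We then show that, when $\gamma(C)=0$, a $p$-primary class on $C$ with this property vanishes.

In Sections \ref{traces} and \ref{multiples}, $H$ is a complete discretely valued field of characteristic $0$ whose residue field $\kappa$ has characteristic $p$ and satisfies $[\kappa:\kappa^p]=p$. Finite extensions of $H$ have the same properties. We normalize the valuation $v$ on all extensions of $H$ by $v(p)=1$.

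\subsection{Elements of trace one}\label{traces}
Define a tower of fields by $H_0=H$ and
\[
H_{j+1}=H_j\big(\pi_j^{1/p},\,t_j^{1/p}\big),
\]
where $\pi_j$ is a uniformizer of $H_j$ and $t_j$ is a unit whose residue is not a $p$th power. Then $[H_j:H]=p^{2j}$. Put
\[
\theta_j=1+\frac1p+\cdots+\frac1{p^{j-1}}=\frac{p}{p-1}\,\big(1-p^{-j}\big).
\]

\begin{lemma}\label{powers}
Let $a\in H^*$ and $j\geq1$. Then $a=c^pb$ for some $b,c\in H_j^*$ with $v(b-1)\geq\theta_j$.
\end{lemma}

\begin{proof}
The $p$th powers form a subring of $\OO_{H_1}/p$, and this subring contains $\pi_0$ and $t_0$. Modulo $\pi_0$, every element of $\OO_H$ has the form $\sum_{i<p}c_i^{\,p}t_0^{\,i}$. As $\pi_0$ is nilpotent modulo $p$, the subring contains the image of $\OO_H$. This proves the case $j=1$ for units, and it is clear for $\pi_0$.

Suppose now that $b=1+x\in H_j$, with $x\neq 0$ and $v(x)\geq\theta_j$. By the first case applied to $H_j$, we have $x=y^p(1+pw)$ with $y\in H_{j+1}$ and $v(w)\geq0$. Then
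\[
v\big(b-(1+y)^p\big)\geq 1+v(y)\geq 1+\theta_j/p=\theta_{j+1}.
\]
So $b/(1+y)^p$ has the required property over $H_{j+1}$.
\end{proof}

\begin{prop}\label{trace}
Suppose that $\zeta_p\in H$. Let $L/H$ be Galois with group a $p$-group $P$, where $|P|\leq p^m$ and $\lambda(P)\leq\lambda$. Let $j\geq1$ satisfy $p^j\geq m$. Then there is $y\in L$ with
\[
\Tr_{L/H}(y)=1\qquad\text{and}\qquad v(y)\geq-\lambda(2j+1).
\]
\end{prop}

\begin{proof}
In a tower, the product of elements of trace one for the successive layers has trace one. So we may assume that $P$ is elementary abelian and $\lambda=1$.

By Kummer theory and Lemma \ref{powers},
\[
B:=L\otimes_HH_j\simeq\bigotimes_{i=1}^{m'}H_j[X_i]/(X_i^p-b_i),
\]
with $m'\leq m$ and $v(b_i-1)\geq\theta_j$. The element
\[
y'=\prod_{i=1}^{m'}\frac{1+X_i+\cdots+X_i^{p-1}}{p}
\]
satisfies $\Tr_{B/H_j}(y')=1$.

Let $\xi$ be a root of $X^p-b_i$. The product of the $p$ elements $\xi-\zeta_p^{\,l}$ is $b_i-1$, so one of them has valuation at least $\theta_j/p$. Their differences have valuation $1/(p-1)>\theta_j/p$, so all of them do. Therefore
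\[
v\Big(\frac{1+\xi+\cdots+\xi^{p-1}}{p}\Big)=\sum_{l=1}^{p-1}v(\xi-\zeta_p^{\,l})-1\geq\frac{(p-1)\theta_j}{p}-1=-p^{-j}.
\]
It follows that every conjugate of $y'$ has valuation at least $-mp^{-j}\geq-1$. We can take $y=p^{-2j}\Tr_{B/L}(y')$.
\end{proof}

\subsection{Tame multiples}\label{multiples}
We use Kato's description of the classes of Swan conductor zero (cf.\ \cite{Kato} \S6, Propositions 6.1 and 6.3). It says that a $p$-primary class $\beta\in\Br(H)$ is tame if and only if
\begin{equation}\label{kato}
\beta_M\cup(u)=0\quad\text{in } H^3\big(M,\Q_p/\Z_p(2)\big)
\end{equation}
for every henselian discretely valued extension $M/H$ of ramification index one and every principal unit $u$ of $M$. Completion does not change Galois cohomology, so it is enough to consider complete fields $M$.

\begin{prop}\label{multiple}
Let $e$ be the absolute ramification index of $H$. Let $L/H$ be a finite Galois extension whose Sylow $p$-subgroups $P$ satisfy $|P|\leq p^m$ and $\lambda(P)\leq\lambda$. Let $j\geq 1$ satisfy $p^j\geq m$, and put
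\begin{equation}\label{s}
s=\lambda(2j+1)+\lceil\log_pe\rceil+1 .
\end{equation}
If $\alpha\in\Br(H)$ is $p$-primary and split by $L$, then $p^s\alpha$ is tame.
\end{prop}

\begin{proof}
Adjoining $\zeta_p$ to $L$ does not change $P$, so we assume $\zeta_p\in L$. Then $L^P$ contains $\zeta_p$ and has degree prime to $p$ over $H$. Apply Proposition \ref{trace} to $L/L^P$ and divide by this degree. We get $y\in L$ with $\Tr_{L/H}(y)=1$ and $v(y)\geq-\delta$, where $\delta=\lambda(2j+1)$.

Let $M$ be complete, and let $u$ be as in \eqref{kato}, so that $v(u-1)\geq1/e$. For any principal unit $u'$,
\[
v(u'^{\,p}-1)\geq\min\{p\,v(u'-1),\ v(u'-1)+1\}.
\]
After raising $u$ to the $p$th power $\lceil\log_pe\rceil$ times, this valuation is at least $1$. Each further step adds at least $1$. Hence $w=\log(u^{p^s})$ satisfies $v(w)\geq\delta+2$.

Since $2>1/(p-1)$, the series $\exp(yw)$ converges in $L\otimes_HM$. Its norm to $M$ is
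\[
\exp\big(\Tr(yw)\big)=\exp(w)=u^{p^s}.
\]
As $L\otimes_HM$ splits $\alpha$, the projection formula gives $(p^s\alpha)_M\cup(u)=\alpha_M\cup(u^{p^s})=0$.
\end{proof}

\subsection{The bound}
Recall that $\Br(C)$ consists of the classes in $\Br(F)$ whose residues vanish at all closed points of $C$.

\begin{prop}\label{vanishing}
Suppose that $\zeta_p\in K$, that $C$ has a regular semistable model $\Ca$, and that $\gamma(C)=0$. Let $\beta\in\Br(C)$ be a $p$-primary class which is tame over $F_w$ for every generic point $w$ of the special fiber $Y$. Then $\beta=0$.
\end{prop}

\begin{proof}
The hypotheses pass to multiples of $\beta$, so we may assume $p\beta=0$. Let $\iota:Y\to\Ca$ and $\jmath:C\to\Ca$ be the inclusions, and put $\mathcal M=\iota^*R^2\jmath_*\mu_p$. If $R$ is the strict henselization of $\Ca$ at a point of $Y$, the corresponding stalk of $\mathcal M$ is $\Br(R[1/p])[p]$, because $R$ is factorial. A lift of $\beta$ to $H^2(C,\mu_p)$ defines a section of $\mathcal M$. By tameness, this section vanishes at the generic points of $Y$.

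Identify $\mu_p$ with $\mu_p^{\otimes2}$. The structure of $\mathcal M$ was determined by Bloch--Kato and Hyodo (cf.\ \cite{Hyodo} Theorem 1.6, or \cite{Sato} Theorem 3.3.7). It has a finite filtration, each quotient of which is zero or isomorphic to one of
\[
\omega^1_{Y,\log},\qquad \omega^1_Y/d\OO_Y,\qquad \OO_Y/\ker d .
\]
Here $\omega_Y^1$ is the invertible sheaf of logarithmic differentials, and $\omega^1_{Y,\log}$ is a subsheaf of it. The other two sheaves also embed in $\omega^1_Y$, by the Cartier operator and by $d$ respectively. Since $Y$ is reduced, $\mathcal M$ has no nonzero section with finite support. Hence $\beta$ vanishes over the fraction field of the strict henselization $R$ at every closed point of $Y$.

Let $Z$ be the normalization of a component of $Y$, with generic point $w$. A closed point of $Z$ determines a prime of height one in such a ring $R$. The localization at this prime is unramified over $\OO_{\Ca,w}$, and its residue field is the fraction field of the strict henselization of $Z$ at the given point. So the residue $\partial_w\beta$ vanishes over that field. This shows that $\partial_w\beta$ lies in $H^1(Z,\Z/p)$, which is zero by assumption.

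All residues of $\beta$ at points of codimension one of $\Ca$ therefore vanish. We conclude by \eqref{witt} and Lemma \ref{hasse}.
\end{proof}

This brings us to the second part of the main theorem, for which semistability over $K$ is not needed.

\begin{thm}\label{zero}
Suppose that $\gamma(C)=0$. Let $K_1/K$ be a finite extension which contains $\zeta_p$ and over which $C$ has a regular semistable model. Let $e$ be the absolute ramification index of $K_1$, and put
\[
c=2\lceil\log_pe\rceil+2\operatorname{ord}_p[K_1:K]+2 .
\]
If $G$ is admissible over $F$ and has a Sylow $p$-subgroup $P$ of order $p^m>1$, then
\[
m\leq\lambda(P)\,(4\log_pm+6)+c .
\]
\end{thm}

\begin{proof}
Let $L$ be a maximal subfield, with Galois group $G$, of a division algebra. Let $\alpha$ be the $p$-primary part of this algebra, which has index $p^m$. Put $F_1=FK_1$ and let $\alpha_1$ be the restriction of $\alpha$ to $F_1$. It is split by $LF_1/F_1$, whose group is a subgroup of $G$. Put $\lambda=\lambda(P)$ and $j=1+\lfloor\log_pm\rfloor$, and define $s$ by \eqref{s}. Every $p$-subgroup $P'$ of $G$ has $\lambda(P')\leq\lambda$, and so has exponent dividing $p^\lambda$.

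Let $\psi$ be the residue of $\alpha_1$ at a closed point of $C_{K_1}$. The inertia group there is cyclic, so the $p$-part of its order divides $p^\lambda$. Thus $p^\lambda\psi$ vanishes over the residue extension. It is then a character of $p$-power order of a subquotient of $G$, whence $p^{2\lambda}\psi=0$. Since $s\geq2\lambda$, we get $p^s\alpha_1\in\Br(C_{K_1})$.

At a generic point of the special fiber of the semistable model, the completion of $F_1$ has absolute ramification index $e$. Its residue field is the function field of a curve over $k$. By Proposition \ref{multiple}, $p^s\alpha_1$ is tame there. Proposition \ref{vanishing} now gives $p^s\alpha_1=0$, so the order of $\alpha$ divides $p^s[K_1:K]$.

Finally, Parimala and Suresh \cite{PS} proved that, for the function field of a curve over a complete discretely valued field of characteristic $0$ with perfect residue field of characteristic $p$, the index of a $p$-primary class divides the square of its order. Therefore
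\[
m\leq 2s+2\operatorname{ord}_p[K_1:K]\leq\lambda(4\log_pm+6)+c .\qedhere
\]
\end{proof}

Taking $P=(\Z/p)^m$, for which $\lambda(P)=1$, and comparing with Theorem \ref{positive}, we obtain the following.

\begin{coro}
For a curve $C$ with semistable reduction, the following are equivalent:
\begin{enumerate}
\item $\gamma(C)>0$;
\item every finite group satisfying \eqref{tame} is admissible over $F$;
\item $(\Z/p)^m$ is admissible over $F$ for infinitely many $m$.
\end{enumerate}
\end{coro}

\section{The rational function field}\label{sec-rational}

For $F=K(t)$, the bound of Theorem \ref{zero} can be supplemented by a structural condition. It is analogous to the one found by Liedahl \cite{Liedahl} over number fields.

\begin{defin}
A $p$-group is \emph{$K$-metacyclic} if it is generated by two elements $\sigma,\tau$ with $\sigma\tau\sigma^{-1}=\tau^r$, where the class of $r$ lies in $\Gal(K(\zeta_a)/K)\subset(\Z/a)^*$ and $a$ is the order of $\tau$.
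\end{defin}

If $p$ is a uniformizer of $K$, every metacyclic $p$-group is $K$-metacyclic.

\begin{thm}\label{rational}
Let $G$ be a finite group with Sylow $p$-subgroup $P$.
\begin{enumerate}
\item If $G$ satisfies \eqref{tame} and $P$ is $K$-metacyclic, then $G$ is admissible over $K(t)$.
\item Conversely, suppose that $G$ is the Galois group of a maximal subfield of a division algebra over $K(t)$ whose exponent equals its degree. Then $G$ satisfies \eqref{tame} and $P$ is $K$-metacyclic.
\item If $p\leq3$, the conditions in (1) are necessary and sufficient for admissibility over $K(t)$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (2). Condition \eqref{tame} holds by Proposition \ref{necessary}. The $p$-primary part of the algebra has order $|P|$. Since $\Br(\mathbb P^1_K)=\Br(K)=0$, its residue at some closed point also has order $|P|$. The residue field of this point is a finite extension of $K$, so Lemma \ref{metacyclic} applies with $\ell=p$. It shows that $P$ is $K$-metacyclic.

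The field $K(t)$ is $C_2$. Over such a field, index and exponent agree for $2$-primary and $3$-primary classes (cf.\ \cite{Artin} Theorem 6.2). For $p\leq 3$ the preceding argument therefore applies to every division algebra, and (3) follows from (1).

It remains to prove (1). If $P$ is trivial, this is Theorem \ref{reduction}. Otherwise let $\sigma,\tau,a,r$ be as in the definition. Let $b$ be the order of $P/\langle\tau\rangle$, write $\sigma^b=\tau^i$, and put $n=ab=|P|$. Note that $r^b\equiv1\pmod a$.

Let $E\subset K(\zeta_a)$ be the fixed field of $r$. The maximal pro-$p$ quotient of $G_E$ is free and nontrivial. Hence there is a surjection $\psi:G_E\to\Z/n$ such that $g\in G_E$ acts on $\mu_a$ as the power $r^{\psi(g)}$.

Put $f=z/(z-1)$, and let $\eta:G_{E(z)}\to\Z/a$ be the Kummer cocycle of an $a$th root of $f$, relative to $\zeta_a$. It satisfies $\eta(gh)=\eta(g)+r^{\psi(g)}\eta(h)$. So
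\[
\varrho(g)=\tau^{\eta(g)}\sigma^{\psi(g)}
\]
defines a homomorphism $G_{E(z)}\to P\subset G$. Let $\La$ be the corresponding $G$-Galois algebra, and put $\beta=(\psi,f)$.

The residue of $\beta$ at $0$ has order $n$. Since $f(\infty)=1$, both $\beta$ and $\La$ are unramified at $\infty$. Choosing the root of $f$ in $E((1/z))$, we see that the fiber of $\La$ at $\infty$ is given by $g\mapsto\sigma^{\psi(g)}$.

Let us check that $\La$ splits $\beta$. Let $M/E$ be the extension defined by $\psi$ modulo $b$, which contains $\zeta_a$. On $G_M$, the character $\psi/b$ modulo $a$ is the Kummer character of some $d\in M^*$. Over $M(z)$ we therefore have $\beta=(d,f)_a$. On the kernel of $\varrho$,
\[
\psi\equiv0\pmod b\qquad\text{and}\qquad\eta+i\psi/b\equiv0\pmod a .
\]
So the fixed field of this kernel contains $M$, and $fd^{\,i}$ is an $a$th power in it. Over this field $\beta$ equals $(d,d^{-i})_a$, which comes from $\Br(M)=0$.

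Choose a closed point $x$ of $\mathbb P^1_K$ with residue field $E$. By Lemma \ref{lift} below, there is $\Psi:G_{K(t)}\to\Z/n$, unramified at $x$, which specializes to $\psi$. Let $L_0$ be the $G$-Galois algebra given by $g\mapsto\sigma^{\Psi(g)}$.

Apply Proposition \ref{glue} to $L_0$, using $(\La,\beta)$ at $x$. For the primes $\ell\neq p$, use the data of Lemma \ref{block} at further points that split completely in $L_0$. The resulting $G$-Galois algebra splits, for every prime $\ell$, a class of order divisible by the $\ell$-part of $|G|$. Hence $G$ is admissible.
\end{proof}

The last lemma is a case of the lifting property studied by Saltman \cite{Saltman}. We prove it by means of tori, following the method of Colliot-Th\'el\`ene and Sansuc \cite{CTS}.

\begin{lemma}\label{lift}
Let $A$ be the local ring of $\mathbb P^1_K$ at a closed point with residue field $E$. The map $H^1(A,\Z/n)\to H^1(E,\Z/n)$ is surjective.
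\end{lemma}

\begin{proof}
Choose exact sequences over $K$
\[
1\to\Z/n\to Q\to T\to1,\qquad 1\to S\to Q'\to T\to1,
\]
in which $S$ and $T$ are tori and $Q$ and $Q'$ are quasi-trivial tori. Since $H^1(E,Q)=H^1(E,S)=0$, the maps $Q'(E)\to T(E)\to H^1(E,\Z/n)$ are surjective. Since $Q'$ is open in an affine space, $Q'(A)\to Q'(E)$ is surjective. The composite $Q'(A)\to H^1(E,\Z/n)$ factors through $H^1(A,\Z/n)$, which proves the lemma.
\end{proof}

\end{document}
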